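\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\etv}{\delta_{\mathrm{TV}}}
\newcommand{\eloc}{\delta_{\mathrm{loc}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
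\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title{\large\bfseries LOCAL LIMIT THEOREMS FROM STEIN COUPLINGS\\ WITHOUT LOGARITHMIC LOSS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the error in the local limit theorem for an integer valued random variable with variance~$\s^2$ in terms of third order characteristics of a Stein coupling. The bound attains the classical rate~$\s^{-2}$, whereas the general bound of Barbour, R\"ollin and Ross typically loses a power of~$\log\s$. It needs neither concentration inequalities nor conditional smoothness, and the smoothness condition that remains is necessary. One new term appears, and an example shows that it cannot be omitted. We apply the bound to locally dependent sums with three moments, to Hoeffding's statistic for arbitrary integer matrices, to degree counts in the \ER\ graph for all edge probabilities, and to a germ--grain model.
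\end{abstract}

\section{Introduction}

For a sum~$W$ of independent, identically distributed and aperiodic integer valued random variables with three moments, the point probabilities differ from the normal density by $O(\s^{-2})$, where $\s^2=\Var W$; see \citet[Chapter~VII]{Petrov}. Under dependence, the usual route to a local theorem goes back to \citet{McDonald}, and combines a central limit theorem with an estimate of the smoothness of~$\law(W)$. In this way \citet{Rollin08} reached the order~$\s^{-2}$ for certain locally dependent sums, and \citet{RR} obtained slower rates in a broad class of models.

The most general result with nearly optimal rates is Theorem~2.1 of \citet{BRR}. For a Stein coupling $(W,W',G)$ with $D=W'-W$, it bounds the local error by a constant multiple of
\begin{equation}\label{old}
 \s^{-2}\Bigl\{1+\Upsilon+\s^{-1}\sqrt{\E\Psi^2}+\sup_{a\in\Z}\E\bigl(\Psi\,\I[W=a]\bigr)\Bigr\}.
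\end{equation}
Here $\Psi=|\E[GD\mid\mathcal F]-\s^2|$ for a sigma-algebra~$\mathcal F$ that determines~$W$, and~$\Upsilon$ involves the smoothness of~$W$ conditional on~$(G,D)$. The supremum is handled by concentration inequalities, at the cost of a factor $(\log\s)^{1/2}$ for Hoeffding's statistic and for isolated vertices in a sparse \ER\ graph. \citet{BBR} recast the bound in terms of the moment of~$\Psi$ of order~$\log\s$. They treated vertices of given degree and a germ--grain model, losing factors $(\log\s)^{5/2}$ and $(\log\s)^{3/2}$.

One would like to delete the supremum from~\eqref{old}. We show that this is impossible, and that a logarithm can really be present even when $\Psi/\s$ is sub-Gaussian. What is missing is a measure of how much one step of the coupling changes the conditional expectation that defines~$\Psi$. With a first moment of this kind added, we obtain a bound which has no logarithms, needs only third moments, and involves only the smoothness of~$\law(W)$ itself. It gives the rate~$\s^{-2}$ in all four of the examples above.

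The proof applies the coupling identity twice. The second application shows that the fluctuation of the Stein kernel defines a signed measure of mass zero which nearly solves the normal Stein equation, and which is therefore small. The kernel and its integrated variance come from \citet{ChenShao} and \citet{ChenRollin}. The second application is related to the use of Stein's method for asymptotic independence by \citet{Pimentel} and \citet{Tudor}.

\subsection{Translated Poisson approximation}

Let $\TP(\mu,\s^2)$ be the law of $s+Z$, where $s=\lfloor\mu-\s^2\rfloor$ and $Z\sim\Po(\mu-s)$. Write $\varphi_{\mu,\s}$ for the $N(\mu,\s^2)$ density, and $\varphi=\varphi_{0,1}$. By Stirling's formula, for $\s\ge1$,
\begin{equation}\label{tp}
 \sup_{a\in\Z}\bigl|\TP(\mu,\s^2)\{a\}-\varphi_{\mu,\s}(a)\bigr|\le\frac C{\s^2},\qquad
 \sum_{a\in\Z}\bigl|\TP(\mu,\s^2)\{a\}-\varphi_{\mu,\s}(a)\bigr|\le\frac C\s .
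\end{equation}
The letters $C$ and~$c$ denote positive constants, which are absolute unless we say otherwise. For an integer valued~$W$ with mean~$\mu$ and variance~$\s^2$, put $p_W(a):=\P(W=a)$ and $\psi(t):=\E e^{\ii tW}$. The errors to be bounded are
\[
 \etv:=\dtv\bigl(\law(W),\TP(\mu,\s^2)\bigr),\qquad
 \eloc:=\sup_{a\in\Z}\bigl|p_W(a)-\TP(\mu,\s^2)\{a\}\bigr|.
\]
We measure smoothness by $\norm{\Delta^mp_W}_\infty$ and by $S_m:=\norm{\Delta^mp_W}_1$, where~$\Delta$ is the first difference operator.

\subsection{Stein couplings and their kernels}

Let $X$ and~$X'$ be random elements of a measurable space, and let~$w$ be a real function on that space. Put $W:=w(X)$, $W':=w(X')$ and $D:=W'-W$, and suppose that~$W$ has mean~$\mu$ and variance $0<\s^2<\infty$. Given integrable $G$ and~$R$, we call $(X,X',G,R)$ an \emph{approximate Stein coupling} if
\begin{equation}\label{coup}
 \E\bigl[G\bigl(F(X')-F(X)\bigr)\bigr]=\E\bigl[(W-\mu+R)F(X)\bigr]
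\end{equation}
for all bounded measurable~$F$. With $X=W$ this is the definition of \citet{ChenRollin}, so no generality is lost. The standard constructions satisfy~\eqref{coup} with~$X$ the whole underlying configuration.

\begin{description}
\item[Local dependence.] Let $W-\mu=\sum_{i=1}^ng_i(X)$, where $g_i(X)$ is centred and independent of a modification~$X^i$ of~$X$. Take $X'=X^I$, $G=-ng_I(X)$ and $R=0$, with~$I$ independent and uniform on $\{1,\dots,n\}$.
\item[Size bias.] If $w\ge0$, let~$X'$ have law $\mu^{-1}w(x)\P(X\in dx)$, and take $G=\mu$ and $R=0$.
\item[Exchangeable pairs.] If $(X,X')$ is exchangeable and $\E[D\mid X]=-a(W-\mu+R)$, take either $G=D/(2a)$ or $G=D\,\I[D>0]/a$.
\end{description}

Define $\chi_y(t):=\I[0\le t<y]-\I[y\le t<0]$, so that
\[
 f(x+y)-f(x)=\int\chi_y(t)f'(x+t)\,dt,\qquad\norm{\chi_y-\chi_z}_1=|y-z|.
\]
Norms of functions on~$\R$ always refer to Lebesgue measure. A \emph{kernel} of the coupling is a jointly measurable family of functions $K_x\in L^1(\R)$, one for each state~$x$, with
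\[
 K_X(t)=\E[G\chi_D(t)\mid X].
\]
We write $K:=K_X$, $K':=K_{X'}$, $k:=\E K$ and $V:=K-k$. Applying~\eqref{coup} to truncations of~$w-\mu$ gives, whenever these expectations exist,
\begin{equation}\label{mass}
 \int k=\E[GD]=\s^2+\E[R(W-\mu)].
\end{equation}

\section{Main results and applications}

\subsection{The general bound}

Our bounds involve the quantities
\begin{align*}
 \beta_1&:=\E\bigl[|G|D^2\bigr],& \beta_2&:=\int\Var K(t)\,dt,\\
 \beta_3&:=\E\bigl[|G|\,\norm{K'-K}_1\bigr],&
 \beta_4&:=\E\bigl[|R|\bigl(\s^2+\s|W-\mu|+\norm V_1\bigr)\bigr].
\end{align*}
Set $\beta:=\beta_1+\beta_2+\beta_3+\beta_4$ and $b:=1+\beta_1/\s^2$. We assume throughout that $\beta<\infty$ and that $|\E[R(W-\mu)]|\le\s^2/20$; the latter is void if $R=0$. Typically~$G$ is of order~$\s^2$, $D$ is of order~$1$, and~$K$ is a sum of about~$\s^2$ weakly dependent terms, of which one step of the coupling alters only a few. Then $\beta=O(\s^2)$.

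\begin{theorem}\label{main}
Let $(X,X',G,R)$ be an approximate Stein coupling with~$W$ integer valued. Then, for every $m\ge1$,
\begin{align}
 \etv&\le C\,\frac{\s^2+\beta}{\s^3}+(Cb)^mS_m,\label{tv}\\
 \eloc&\le C\,\frac{\s^2+\beta}{\s^4}+(Cb)^m\norm{\Delta^mp_W}_\infty,\label{loc}\\
 \eloc&\le C\,\frac{\s^2+\beta}{\s^4}+\int_{1/(20b)}^{\pi}|\psi(t)|\,dt.\label{locf}
\end{align}
\end{theorem}

We deduce this from a local limit theorem at the scale of one step of the coupling. That theorem makes no smoothness assumption, and holds for real valued~$W$. Let~$\rho$ be an even real Schwartz function with $\int\rho=1$, whose Fourier transform $\hat\rho(t)=\int e^{\ii tx}\rho(x)\,dx$ vanishes outside $[-1,1]$. Put $\rho_h(x):=h^{-1}\rho(x/h)$.

\begin{theorem}\label{core}
For any approximate Stein coupling and any $h\ge10\beta_1/\s^2$, the function $u_h(x):=\E\rho_h(x-W)$ satisfies
\[
 \norm{u_h-\varphi_{\mu,\s}}_1+\s\norm{u_h-\varphi_{\mu,\s}}_\infty\le C\Bigl(\frac\beta{\s^3}+\frac h\s\Bigr),
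\]
where~$C$ depends only on~$\rho$.
\end{theorem}

\begin{remark}\label{BE}
Taking $\rho\ge0$ and using the usual smoothing inequality, Theorem~\ref{core} also gives the Berry--Esseen bound $C\beta/\s^3$ in the Kolmogorov metric.
\end{remark}

\subsection{The smoothness term}

Because~$m$ is arbitrary, crude smoothness estimates are enough in Theorem~\ref{main}. Often the coupling itself supplies them, as in the next result, which is in the spirit of \citet[Theorem~3.7]{RR}. Put $z(t):=\E[G(e^{\ii tD}-1)]$.

\begin{proposition}\label{self}
Suppose that $W$ and~$W'$ are integer valued, and that $|z(t)|\ge\eta\s^2$ for $1/(20b)\le t\le\pi$, where $0<\eta\le1$. Then $\eloc\le C(\s^2+\beta)/(\eta^2\s^4)$.
\end{proposition}

\begin{corollary}\label{iff}
Consider a sequence of couplings with~$W$ integer valued, $\s\to\infty$ and $\beta=O(\s^2)$, and fix $m\ge1$.
\begin{enumerate}
\item[(i)] We have $\eloc=O(\s^{-2})$ if and only if $\norm{\Delta^mp_W}_\infty=O(\s^{-2})$, and $\etv=O(\s^{-1})$ if and only if $S_m=O(\s^{-1})$.
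\item[(ii)] If~$W'$ is integer valued, $G\ge0$, and $\s^{-2}\E(G\,\I[|D|=1])$ is bounded away from zero, then $\eloc=O(\s^{-2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
In~(i), sufficiency is Theorem~\ref{main}. Necessity holds because~\eqref{tp} gives $\norm{\Delta p_W}_\infty\le2\eloc+C\s^{-2}$ and $S_1\le4\etv+C\s^{-1}$, and each further difference costs at most a factor~$2$. For~(ii), apply Proposition~\ref{self}, noting that
\[
 |z(t)|\ge\E[G(1-\cos tD)]\ge(1-\cos t)\,\E(G\,\I[|D|=1]).\qedhere
\]
\end{proof}

Part~(ii) applies to size bias couplings and to one-sided exchangeable pairs, for which no separate smoothness estimate is then needed.

\subsection{The need for a new term}

\begin{proposition}\label{counter}
Let $\s^2\ge C$ and $1\le\ell\le c\s$ be integers. There is a Stein coupling with $X=W$ integer valued, $\Var W=\s^2$, $D=1$, $R=0$, and $G\ge0$ a function of~$W$, such that $\Psi=|G-\s^2|$ and~$W$ satisfy
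\[
 \Psi\le C\ell\s,\qquad\P(\Psi\ne0)\le C\ell/\s,\qquad S_2\le C\s^{-2},\qquad\eloc\ge\ell\s^{-2}.
\]
\end{proposition}

In this example $\Upsilon=0$, $\beta_1=\s^2$ and $\beta_2=\E\Psi^2\le C\ell^3\s$. With $\ell=\lfloor\s^{1/3}\rfloor$, the error is at least of order~$\s^{-5/3}$. So the supremum cannot be dropped from~\eqref{old}, and~$\beta_3$ cannot be dropped from~\eqref{loc}. With $\ell=\lfloor c\sqrt{\log\s}\rfloor$, we have $\E\exp(\Psi^2/\s^2)\le2$ for large~$\s$, and the error is still at least of order $\s^{-2}\sqrt{\log\s}$. Thus sub-Gaussian concentration of~$\Psi$ does not suffice to remove the logarithm.

\begin{remark}
Theorem~\ref{main} uses information that~\eqref{old} does not, and we do not claim that it is the smaller bound for every coupling. The order~$\s^{-2}$ is the best possible in general, being attained by $\Bi(n,1/2)$, but we do not prove matching lower bounds in the individual models below.
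\end{remark}

\subsection{Locally dependent sums}

Let $Y_1,\dots,Y_n$ have a dependency graph, meaning that subfamilies indexed by disjoint sets with no edge between them are independent. Let $L-1$ be its maximal degree, and put $W:=\sum_iY_i$ and $\gamma:=\sum_i\E|Y_i-\E Y_i|^3$.

\begin{theorem}\label{dep}
There is a Stein coupling for~$W$ with $\beta_1\le L^2\gamma$ and $\beta\le7L^3\gamma$. In particular, if~$W$ is integer valued and $L^3\gamma\le A\s^2$, then
\[
 \eloc\le\frac{C(1+A)}{\s^2}+\int_{c/(1+A)}^\pi|\psi(t)|\,dt .
\]
\end{theorem}

For $L=1$ this is the classical estimate under third moments, which \citet{BRR} note is not recovered by a direct application of~\eqref{old}. Unlike \citet{Rollin08}, we need no conditional smoothness. In the Kolmogorov metric, \citet{Janisch} has obtained the factor~$L^2$; we do not know whether~$L^3$ can be replaced by~$L^2$ in the local bound.

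\subsection{Hoeffding's statistic}

Let $(a_{ij})$ be an $n\times n$ integer matrix, let~$X$ be a uniform random permutation, and put $W:=\sum_ia_{iX(i)}$. Let $(\hat a_{ij})$ be the matrix obtained by centring the rows and columns, so that $\s^2=(n-1)^{-1}\sum\hat a_{ij}^2$. Define $y_{ijrs}:=a_{ir}-a_{jr}-a_{is}+a_{js}$ and
\[
 \gamma:=\frac1n\sum_{i,j}|\hat a_{ij}|^3,\qquad Q(t):=\frac1{4n^3}\sum_{i,j,r,s}\sin^2(ty_{ijrs}/2).
\]

\begin{theorem}\label{hoef}
For every integer matrix with $\s>0$,
\begin{equation}\label{hoefb}
 \eloc\le\frac{C\gamma}{\s^4}+\int_{\s^2/(640\gamma)}^\pi e^{-Q(t)}\,dt .
\end{equation}
Suppose in particular that $\max|a_{ij}|\le A$, and that there are~$n_1$ disjoint pairs of rows $\{i,j\}$, each having at least~$n_2$ pairs of columns $\{r,s\}$ with $|y_{ijrs}|=1$. There is a constant~$C_A$ such that $\eloc\le C_A\s^{-2}$ whenever $n_1n_2\ge C_An^2\log n$.
\end{theorem}

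\citet{BRR} obtained $O(\s^{-2}\sqrt{\log\s})$ for bounded matrices with $n_1n_2\ge cn^3$ and $\s^2\ge cn$. Inequality~\eqref{hoefb} is a local form of the theorem of \citet{Bolthausen}, which our proof recovers through Remark~\ref{BE}. The estimate $|\psi|\le e^{-Q}$ is due to \citet{RoosPerm}. \citet{RoosCLT} used it in a Fourier proof of Bolthausen's theorem, and his method may well give another route to~\eqref{hoefb}.

\subsection{Degree counts in the \ER\ random graph}

\begin{theorem}\label{er}
Fix $d\ge0$, and let~$W$ be the number of vertices of degree~$d$ in $G(n,p)$. There are constants $C$ and~$c$, depending only on~$d$, such that, for all $n$ and~$p$ with $\s>0$,
\[
 \eloc\le\frac C{\s^2}\quad(d\ge2),\qquad\qquad
 \eloc\le\frac C{\s^2}+\frac C\s\exp\bigl\{-cn(np)^{d+2}\bigr\}\quad(d=0,1).
\]
If $d\le1$ and $\s\to\infty$, then $\s\eloc\to0$ if and only if $n(np)^{d+2}\to\infty$.
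\end{theorem}

For $np$ fixed, this removes the logarithms from the bounds of \citet{BRR} and \citet{BBR}. For $d=0$, other ranges of~$p$ were considered, with slower rates, by \citet{RR}. The exponential term reflects a parity obstruction in very sparse graphs.

\subsection{A germ--grain model}

Place~$n$ independent uniform points on a square torus of area~$n$, and call two points neighbours if their distance is at most~$r$.

\begin{theorem}\label{gg}
Fix $r>0$ and $d\ge0$, and let~$W$ be the number of points with exactly~$d$ neighbours. Then $\s^2\asymp n$ and $\eloc=O(\s^{-2})$ as $n\to\infty$.
\end{theorem}

By~\eqref{tp}, the same rate holds for $n-W$, for which \citet{BBR} obtained $O(\s^{-2}(\log\s)^{3/2})$.

The general results are proved in Section~\ref{s3}, and the applications in Section~\ref{s4}.

\section{Proofs of the general results}\label{s3}

\subsection{Approximate solutions of the Stein equation}

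Let~$\cT$ be the class of continuously differentiable~$f$ with $(1+|x|)f(x)$ bounded and $f'\in L^1\cap L^\infty$. It is closed under convolution with~$\rho_h$. In this subsection and the next, constants may depend on~$\rho$.

\begin{lemma}\label{sol}
Let~$g$ be continuous with compact support, and let~$f$ be the bounded solution of $f'(x)-xf(x)=g(x)-\int g\varphi$. Then $f\in\cT$, and $\norm f_\infty\le3\norm g_s$ and $\norm{f'}_s\le4\norm g_s$ for $s\in\{1,\infty\}$.
\end{lemma}

\begin{proof}
For $s=\infty$, see \citet[Lemma~2.4]{CGS}. For $s=1$, write $f=\int g(a)f_a\,da$, where
\[
 f_a(x)=\varphi(a)\bigl(\I[x>a]-\Phi(x)\bigr)/\varphi(x)
\]
and~$\Phi$ is the standard normal distribution function. By the monotonicity of Mills' ratio, $f_a$ decreases from~$0$ to~$-\Phi(a)$, jumps by~$1$ at~$a$, and then decreases to~$0$. So $|f_a|\le1$, and~$f_a$ has total variation~$2$. Finally, the equation shows that $xf(x)$ is bounded.
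\end{proof}

The next lemma says that a signed measure which nearly solves the Stein equation is, after smoothing, nearly a multiple of~$\varphi$.

\begin{lemma}\label{stab}
Let $h>0$, and let $k\in L^1$ satisfy $\delta:=|1-\int k|\le1/20$ and $\int|t||k(t)|\,dt\le h/20$. Let~$\nu$ be a finite signed measure with total mass~$\bar\nu$ and total variation~$\norm\nu$. Suppose that, for some $\zeta\in L^1$ and $A\ge0$,
\begin{equation}\label{hyp}
 \Bigl|\int xf(x)\,\nu(dx)-\int f'\,(\nu*k+\zeta)\Bigr|\le A\norm f_\infty\qquad\text{for all }f\in\cT.
\end{equation}
Then, for $s\in\{1,\infty\}$,
\[
 \norm{\nu*\rho_h-\bar\nu\varphi}_s\le C\bigl\{A+\norm{\zeta*\rho_h}_s+(h+\delta)\norm\nu\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $u:=\nu*\rho_h$. For $f\in\cT$, since~$\rho$ is even,
\[
 \int xf(x)u(x)\,dx=\int x\,(f*\rho_h)(x)\,\nu(dx)+\iint yf(x+y)\rho_h(y)\,dy\,\nu(dx).
\]
The last term is at most $Ch\norm\nu\norm f_\infty$ in modulus. Applying~\eqref{hyp} to $f*\rho_h$ therefore gives
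\[
 \Bigl|\int(f'-xf)u-\int f'\,(u-u*k-\zeta*\rho_h)\Bigr|\le C(A+h\norm\nu)\norm f_\infty .
\]
For~$f$ as in Lemma~\ref{sol}, the first integral is $\int g\,(u-\bar\nu\varphi)$. By that lemma and duality,
\begin{equation}\label{dual}
 \norm{u-\bar\nu\varphi}_s\le4\norm{u-u*k}_s+4\norm{\zeta*\rho_h}_s+C(A+h\norm\nu).
\end{equation}
The function $u_0:=u-\bar\nu\,\varphi*\rho_h$ lies in~$L^s$, and its Fourier transform vanishes outside $[-1/h,1/h]$. Bernstein's inequality gives $\norm{u_0'}_s\le\norm{u_0}_s/h$. Since $\varphi*\rho_h$ and its derivative are bounded in~$L^s$, uniformly in~$h$, it follows that
\[
 \norm{u-u*k}_s\le\delta\norm u_s+\frac h{20}\norm{u'}_s\le\frac1{10}\norm{u_0}_s+C(h+\delta)|\bar\nu|.
\]
Also $\norm{u_0}_s\le\norm{u-\bar\nu\varphi}_s+Ch|\bar\nu|$. Substitute these two estimates into~\eqref{dual}, and move the term $\frac4{10}\norm{u-\bar\nu\varphi}_s$ to the left hand side.
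\end{proof}

\subsection{Proof of Theorem~\ref{core}}

Replace $w$, $G$ and~$R$ by $(w-\mu)/\s$, $G/\s$ and~$R/\s$. This turns $K_x(t)$ into $\s^{-1}K_x(\s t)$, and divides each~$\beta_j$ by~$\s^3$. We may thus assume that $\mu=0$ and $\s=1$. We may also assume that $h\le1$, since otherwise $\norm{u_h}_s\le\norm{\rho_h}_s\le C$.

Because $\int|t||\chi_y(t)|\,dt=y^2/2$, we have
\begin{equation}\label{firstmom}
 \int|t||k(t)|\,dt\le\frac{\beta_1}2\le\frac h{20},\qquad\E\int|t||V(t)|\,dt\le\beta_1 .
\end{equation}
By~\eqref{mass}, $\delta=|1-\int k|\le\min(\beta_4,1/20)$. So~$k$ satisfies the conditions of Lemma~\ref{stab}. Define
\[
 v(x):=\E V(x-W).
\]
Then $v\in L^1$ and $\int v=0$. For $f\in\cT$, identity~\eqref{coup} with $F=f\circ w$ reads
\[
 \E[(W+R)f(W)]=\E\int K(t)f'(W+t)\,dt=\int f'\,\bigl(\law(W)*k+v\bigr).
\]
This is~\eqref{hyp} with $\nu=\law(W)$, $\zeta=v$ and $A=\E|R|\le\beta_4$. The theorem therefore follows from Lemma~\ref{stab} and the next estimate, which is the key step.

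\begin{lemma}\label{key}
For $s\in\{1,\infty\}$, we have $\norm{v*\rho_h}_s\le C(\beta+h)$.
\end{lemma}

\begin{proof}
Put $N:=\norm V_1$. Splitting the integral at $|t|=1$ gives $N\le N_1+N_2$, where $N_1:=\sqrt2\norm V_2$ and $N_2:=\int|t||V(t)|\,dt$. According as $N_1\ge N_2$ or not, either $N^2\le4N_1^2$ or $N\le2N_2$. Hence
\begin{equation}\label{N}
 \E\min(N,N^2)\le8\beta_2+2\beta_1\le8\beta,\qquad\E N\le1+8\beta .
\end{equation}

For $\tau\ge1$, let $V_x:=K_x-k$ and $U_x:=V_x\min(1,\tau/\norm{V_x}_1)$, and write $U:=U_X$ and $U':=U_{X'}$. Then $|U|\le|V|$ and $\norm{U_x}_1\le\tau$. Radial retraction onto a ball is $2$-Lipschitz in any normed space, so $\norm{U'-U}_1\le2\norm{K'-K}_1$. Define
\[
 v_\tau(x):=\E U(x-W),\qquad\zeta_\tau(x):=\E(U*V)(x-W).
\]
For $f\in\cT$, we apply~\eqref{coup} to the bounded function
\[
 F(x):=\int U_x(t)f(w(x)+t)\,dt .
\]
We have $\int xf(x)v_\tau(x)\,dx=\E\int(W+t)U(t)f(W+t)\,dt$. By~\eqref{firstmom}, this differs from $\E[WF(X)]$ by at most $\beta_1\norm f_\infty$. Also $|\E[RF(X)]|\le\beta_4\norm f_\infty$. On the other side of~\eqref{coup},
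\[
 F(X')-F(X)=\int(U'-U)(t)f(W'+t)\,dt+\iint U(t)\chi_D(y)f'(W+t+y)\,dy\,dt .
\]
Multiply by~$G$ and take expectations. The first term contributes at most $2\beta_3\norm f_\infty$. Conditioning on~$X$, the second contributes
\[
 \E\int(U*K)(t)f'(W+t)\,dt=\int f'\,(v_\tau*k+\zeta_\tau).
\]
Thus~\eqref{hyp} holds for $\nu(dx)=v_\tau(x)\,dx$, with $\zeta=\zeta_\tau$ and $A=2\beta$. Moreover, $(h+\delta)\norm{v_\tau}_1\le(h+\delta)\E N\le C(\beta+h)$ by~\eqref{N}. Lemma~\ref{stab} now gives, uniformly in~$\tau$,
\begin{equation}\label{vtau}
 \norm{v_\tau*\rho_h}_s\le C\Bigl(\beta+h+\norm{\zeta_\tau}_s+\Bigl|\int v_\tau\Bigr|\Bigr).
\end{equation}
Note that
\[
 \Bigl|\int v_\tau\Bigr|\le\norm{v-v_\tau}_1\le\E(N-\tau)^+ .
\]
For $s=\infty$, the Cauchy--Schwarz inequality gives $\norm{\zeta_\tau}_\infty\le\E\norm V_2^2=\beta_2$, and we let $\tau\to\infty$ in~\eqref{vtau}. For $s=1$, take $\tau=1$. Then $\norm{\zeta_1}_1\le\E[N\min(N,1)]$ and $\E(N-1)^+$ are both at most $\E\min(N,N^2)\le8\beta$, and the claim again follows from~\eqref{vtau}.
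\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The bounds are trivial for $\s<1$, so let $\s\ge1$. Fix~$\rho$ with $0\le\hat\rho\le1$ and $\hat\rho=1$ on $[-\frac12,\frac12]$. Take $h:=10b$, and put $\varepsilon:=(\s^2+\beta)/\s^3$ and $g:=u_h-\varphi_{\mu,\s}$. Theorem~\ref{core} gives $\norm g_1+\s\norm g_\infty\le C\varepsilon$. Bernstein's inequality, applied to $u_h-\varphi_{\mu,\s}*\rho_h$, gives $\norm{g'}_1\le h^{-1}\norm g_1+C/\s$. Hence
\[
 \sum_{a\in\Z}|g(a)|\le\norm g_1+\norm{g'}_1\le C\varepsilon .
\]
In view of~\eqref{tp}, it remains to bound $p_W-u_h$ on~$\Z$.

Let~$P_h$ denote convolution on~$\Z$ with the restriction of~$\rho_h$, so that $u_h=P_hp_W$ on~$\Z$. As $h\ge10$, Poisson summation shows that~$P_h$ has Fourier multiplier $\hat\rho(ht)$ for $|t|\le\pi$. Fourier inversion then yields
\[
 \norm{p_W-P_hp_W}_\infty\le\frac1\pi\int_{1/(2h)}^\pi|\psi(t)|\,dt,
\]
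which proves~\eqref{locf}.

Next, $\sum_j\rho_h(j)=1$ and $\sum_j|j||\rho_h(j)|\le Ch$. So $\norm{(1-P_h)f}_s\le Ch\norm{\Delta f}_s$ for sequences~$f$ and $s\in\{1,\infty\}$, and likewise for~$P_{2h}$. Since $(1-\hat\rho(ht))\hat\rho(2ht)=0$, we have $1-P_h=(1-P_h)(1-P_{2h})^{m-1}$. These operators commute with~$\Delta$, and hence
\[
 \norm{p_W-P_hp_W}_s\le(Ch)^m\norm{\Delta^mp_W}_s .
\]
This proves~\eqref{tv} and~\eqref{loc}.\qed

\subsection{Proof of Proposition~\ref{self}}

Again we may take $\s\ge1$. For $0<t\le\pi$, put $Y_x:=\ii t\hat V_x(t)-(w(x)-\mu)$, where $V_x=K_x-k$, and write $Y:=Y_X$ and $Y':=Y_{X'}$. With $z=z(t)$, we have
\[
 \E[G(e^{\ii tD}-1)\mid X]-(W-\mu)=z+Y .
\]
For bounded~$H$, identity~\eqref{coup} with $F=He^{\ii tw}$ therefore gives
\[
 \bigl|\E[(z+Y)H(X)e^{\ii tW}]\bigr|\le\E\bigl[|G||H(X')-H(X)|\bigr]+\E|RH(X)|.
\]
Take $H(x)=z-Y_x\min(1,\tau/|Y_x|)$, and let $\tau\to\infty$. Since $(z+Y)(z-Y)=z^2-Y^2$, we obtain
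\[
 |z|^2|\psi(t)|\le\E|Y|^2+\E\bigl[|G||Y'-Y|\bigr]+\E|RY|+|z|\,\E|R| .
\]
By Plancherel's theorem, $\int_0^\pi\E|Y|^2\,dt\le C(\beta_2+\s^2)$. As~$D$ is an integer, the second term is at most $\pi\beta_3+\beta_1$. The third is at most~$\pi\beta_4$, and $\E|R|\le\beta_4/\s^2$. Divide by~$|z|^2$, integrate over $[1/(20b),\pi]$, and apply~\eqref{locf}.\qed

\subsection{Proof of Proposition~\ref{counter}}

Let $\la:=\s^2$ and $J:=[\la-\ell,\la+4\ell]$, and define
\[
 \theta(j):=\frac1\la\sum_{i=0}^3(-1)^i\binom3i\bigl(\ell-|j-\la-i\ell|\bigr)^+ .
\]
This function vanishes outside~$J$. Being a third difference, it is orthogonal to $1$, $j$ and~$j^2$. Also $\norm\theta_\infty=3\ell/\la$ and $\norm{\Delta^2\theta}_1\le32/\la$. On~$J$ we have $\Po(\la)\{j\}\asymp\s^{-1}$. So, for~$c$ small, $p_W:=\Po(\la)+\theta$ is a probability distribution with mean and variance~$\la$, and $p_W\asymp\s^{-1}$ on~$J$. It satisfies $S_2\le C/\la$ and $\eloc=3\ell/\la$.

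Put $W':=W+1$ and $G:=\Gamma(W)$, where
\[
 \Gamma(a):=p_W(a)^{-1}\sum_{j>a}(j-\la)p_W(j)\ge0\qquad(a\ge0).
\]
Summation by parts gives~\eqref{coup} with $R=0$. Since $\sum_{j>a}(j-\la)\Po(\la)\{j\}=\la\Po(\la)\{a\}$, we have
\[
 p_W(a)\bigl(\Gamma(a)-\la\bigr)=\sum_{j>a}(j-\la)\theta(j)-\la\theta(a).
\]
The right hand side vanishes outside~$J$, and is $O(\ell^3/\la+\ell)=O(\ell)$ on~$J$. Thus $\Psi\le C\ell\s\,\I[W\in J]$, and $\P(W\in J)\le C\ell/\s$.\qed

\section{Proofs of the applications}\label{s4}

All the couplings below have $R=0$. When~$D$ is an integer, \eqref{mass} shows that $\s^2\le\beta_1$.

\subsection{Locally dependent sums}

Let $X:=(Y_i-\E Y_i)_{i\le n}$ and $w(x):=\mu+\sum_ix_i$. Let~$A_i$ consist of~$i$ and its neighbours, and let~$x^S$ denote~$x$ with the coordinates in~$S$ set to zero. Take $X':=X^{A_I}$ and $G:=-nX_I$. A kernel is
\[
 K_x=\sum_i\xi_i(x),\qquad\xi_i(x):=-x_i\,\chi_{-y_i},\qquad y_i:=\sum_{j\in A_i}x_j .
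\]
Considering separately the terms with $j\in S$ and $j\notin S$,
\begin{equation}\label{erase}
 \norm{K_x-K_{x^S}}_1\le\sum_{j\in S}|x_jy_j|+\sum_{j\notin S}|x_j|\sum_{l\in A_j\cap S}|x_l|\le2\sum_{l\in S}\sum_{j\in A_l}|x_lx_j| .
\end{equation}
Using $|xyz|\le(|x|^3+|y|^3+|z|^3)/3$, we obtain $\beta_1\le L^2\gamma$ and $\beta_3\le2L^2\gamma$.

With $B_i:=\bigcup_{j\in A_i}A_j$, the vector~$X^{B_i}$ is independent of~$\xi_i(X)$. Since $|\xi_i(X)|\le|X_i|$ pointwise,
\begin{align*}
 \beta_2&=\sum_i\int\Cov\bigl(\xi_i(X)(t),\,K_X(t)-K_{X^{B_i}}(t)\bigr)\,dt\\
 &\le\sum_i\E\bigl[(|X_i|+\E|X_i|)\,\norm{K_X-K_{X^{B_i}}}_1\bigr]\le4L^3\gamma .
\end{align*}
The last step uses~\eqref{erase}, and the fact that a vertex occupies a given position in at most~$L^3$ walks of three steps, where a step may stay in place. Theorem~\ref{dep} now follows from~\eqref{locf}.\qed

\subsection{Hoeffding's statistic}

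For a permutation~$x$, let~$D_{ij}(x)$ be the change in~$w$ when the values $x(i)$ and~$x(j)$ are swapped. Obtain~$X'$ from~$X$ by such a swap at a uniform pair of distinct indices~$(I,J)$. Then $\E[D\mid X]=-2(W-\mu)/(n-1)$, so we take $G:=(n-1)D/4$ and
\[
 K_x=\frac1{4n}\sum_{i\ne j}D_{ij}(x)\,\chi_{D_{ij}(x)} .
\]
As~$D$ is a signed sum of four uniformly distributed entries of~$\hat a$, we have $m_3:=\E|D|^3\le64\gamma/n$. Hence $\beta_1\le nm_3/4\le16\gamma$.

Only the terms with $\{i,j\}\cap\{I,J\}\ne\emptyset$ differ in $K$ and~$K'$. For $s\in\{1,2\}$ and $\kappa:=1+1/s$, we have $\norm{y\chi_y}_s=|y|^\kappa$, and so
\[
 \norm{K'-K}_s\le\frac12\sum_{i\in\{I,J\}}\ \sum_{x\in\{X,X'\}}\frac1{n-1}\sum_{j\ne i}|D_{ij}(x)|^\kappa .
\]
Each of the four averages has the law of $\E[|D|^\kappa\mid I,X]$. Jensen's and Minkowski's inequalities thus give
\[
 \bigl(\E\norm{K'-K}_1^{3/2}\bigr)^{2/3}\le2m_3^{2/3},\qquad\E\norm{K'-K}_2^2\le4m_3 .
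\]
By the first bound and H\"older's inequality, $\beta_3\le nm_3/2$. The random transposition chain has spectral gap $2/(n-1)$ \citep{DS}; that is, $\Var F(X)\le\frac{n-1}4\E(F(X')-F(X))^2$ for all~$F$. The second bound therefore gives $\beta_2\le nm_3$. Altogether, $\beta\le112\gamma$ and $b\le32\gamma/\s^2$.

\citet[Theorem~1.1]{RoosPerm} states that
\[
 |\psi(t)|\le\Bigl\{\frac1{n^2(n-1)^2}\sum_{i\ne j}\sum_{r\ne s}\cos^2(ty_{ijrs}/2)\Bigr\}^{\lfloor n/2\rfloor/2}.
\]
This is at most $e^{-Q(t)}$, so~\eqref{hoefb} follows from~\eqref{locf}.

For the last assertion, $|\hat a_{ij}|\le4A$ gives $\gamma\le4A\s^2$ and $\s^2\le CA^2n$. If $|y_{ijrs}|=1$, then the identity $y_{ijrs}=y_{ilrs}+y_{ljrs}$ gives, for every row~$l$,
\[
 \sin^2(t/2)\le2\sin^2(ty_{ilrs}/2)+2\sin^2(ty_{ljrs}/2).
\]
Summing over~$l$ and over the given pairs of rows and columns, $Q(t)\ge n_1n_2\sin^2(t/2)/(16n^2)$. For~$C_A$ large, the integral in~\eqref{hoefb} is then at most~$\pi/n$.\qed

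\subsection{Degree counts}

Here constants depend on~$d$. Since $\eloc\le1$, we may assume that~$\s$, and hence~$n$, exceeds any given constant. Let~$X$ be the graph and~$M$ the degree of vertex~$1$. Put $\la:=np$, $q:=\P(M=d)$ and $\vartheta:=\P(\Bi(n-4,p)\le d)$. Then
\begin{equation}\label{theta}
 q\le\vartheta\le2^d(1-p/2)^{n-4}\le C(1+\la)^{-4}.
\end{equation}
We also have $1-q\ge c\la/(1+\la)$. This is clear for $d=0$. For $d\ge1$, the inequality $q^2\le4\P(M=d-1)\P(M=d+1)$ shows that $q\le1/2$. Finally, the degrees of two vertices are independent and identically distributed given the state of the edge between them. The summands of~$W$ thus have non-negative covariances, and $\s^2\ge nq(1-q)$.

\medskip\noindent\textbf{The coupling.}
Let~$x^i$ be the graph~$x$ with the edges at~$i$ deleted, and put $g_i(x):=q-\I[\deg_xi=d]$ and $D_i(x):=w(x^i)-w(x)$. Taking $X':=X^I$ and $G:=ng_I(X)$ gives a Stein coupling with kernel
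\[
 K_x=\sum_i\xi_i(x),\qquad\xi_i(x):=g_i(x)\,\chi_{D_i(x)} .
\]

\begin{lemma}\label{erbeta}
We have $\s^2\le\beta\le Cnq(1-q)\le C\s^2$.
\end{lemma}

\begin{proof}
Let $N_1\le M$ be the number of neighbours of vertex~$1$ having degree at most $d+1$. Then $|D_1|\le1+N_1$ and $\E[N_1\mid M]\le\vartheta M$, so that
\begin{equation}\label{D1}
 \E[D_1^2\mid M]\le2+2\vartheta M^2 .
\end{equation}

Let~$S$ consist of vertex~$1$ and its neighbours in~$X$, and let~$\tilde X$ be an independent copy of~$X$. Let~$X^*$ agree with~$\tilde X$ on the pairs that meet~$S$, and with~$X$ on the others. The states in~$X$ of the pairs meeting~$S$ determine $S$ and~$\xi_1(X)$, and given these states~$X^*$ has law $G(n,p)$. So~$X^*$ is a copy of~$X$ independent of~$\xi_1(X)$. Hence, by symmetry,
\begin{equation}\label{b23}
 \beta_2\le n\E\bigl[|g_1|\,\norm{K_X-K_{X^*}}_1\bigr],\qquad
 \beta_3=n\E\bigl[|g_1|\,\norm{K_X-K_{X^1}}_1\bigr].
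\end{equation}

Let~$Y$ be either $X^1$ or~$X^*$. Both $X$ and~$Y$ are subgraphs of $H:=X\cup\tilde X$, and they differ only in edges meeting~$S$. Therefore $\xi_j(X)=\xi_j(Y)$ unless~$j$ is within distance~$3$ of vertex~$1$ in~$H$. Moreover,
\begin{equation}\label{xi}
 \norm{\xi_j(x)}_1\le(d+1)\,\I[\deg_xj\le d]+q(1+\deg_xj).
\end{equation}
Condition on the edges at vertex~$1$ in $X$ and~$\tilde X$, and let~$\tilde M$ be the degree of that vertex in~$\tilde X$. The expected number of paths in~$H$ that start at vertex~$1$ and have one, two or three edges is then at most $(M+\tilde M)(1+2\la)^2$. Given also that such a path is present and ends at~$j$, the pairs joining~$j$ to the at least $n-4$ vertices off the path are still independent edges of probability~$p$, in each of $X$ and~$Y$. So~\eqref{xi} has conditional expectation at most $(d+1)\vartheta+q(4+\la)\le C(1+\la)^{-3}$ for each of these graphs. For $j=1$, \eqref{xi} is at most $d+1+q(1+M+\tilde M)$. Averaging over~$\tilde M$, we find that
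\[
 \E\bigl[\norm{K_X-K_Y}_1\mid M\bigr]\le C\bigl(1+M/(1+\la)\bigr).
\]
Together with \eqref{theta}--\eqref{b23} and $\E M^2\le\la(1+\la)$, this gives
\[
 \beta\le Cn\,\E\Bigl[|g_1|\Bigl(1+\frac{M^2}{(1+\la)^2}\Bigr)\Bigr]\le Cn\Bigl(q(1-q)+\frac{q\la}{1+\la}\Bigr)\le Cnq(1-q).\qedhere
\]
\end{proof}

In particular, $1/(20b)\ge t_0$ for some $t_0>0$ depending only on~$d$. It remains to deal with the frequencies $t_0\le t\le\pi$.

\medskip\noindent\textbf{Large~$\la$.}
Since $\E g_1=0$, we have $z(t)=n\E[g_1e^{\ii tD_1}]$. If $N_1=0$, then $D_1=\I[d=0]-\I[M=d]$. Hence
\[
 |z(t)|\ge nq(1-q)|1-e^{-\ii t}|-2n\vartheta\,\E[|g_1|M]\ge nq\bigl\{(1-q)|1-e^{-\ii t}|-2\vartheta(d+\la)\bigr\}.
\]
By~\eqref{theta}, there is a $\la_0=\la_0(d)$ such that $|z(t)|\ge c\s^2$ on $[t_0,\pi]$ whenever $\la\ge\la_0$. Proposition~\ref{self} then gives $\eloc\le C\s^{-2}$.

\medskip\noindent\textbf{Bounded~$\la$.}
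Now let $\la\le\la_0$, so that $\s^2\asymp n\la^{\max(d,1)}$. For fixed $r\ge2$, let~$w_r$ be the change in~$w$ when~$r$ isolated vertices are joined up to form a star.

\begin{lemma}\label{stars}
With constants depending also on~$r$,
\[
 |\psi(t)|\le\exp\bigl\{-cn\la^{r-1}(1-\cos w_rt)\bigr\}+C/n .
\]
\end{lemma}

\begin{proof}
Consider the vertices that are isolated or belong to a component which is a star on~$r$ vertices. Condition on the set of these vertices, of size~$N$ say, and on the graph outside it. Then~$W$ equals a constant plus~$w_rJ$, where~$J$ is the number of the stars, and
\[
 \P(J=j)\propto\frac{x^j}{j!\,(N-rj)!},\qquad0\le j\le m:=\lfloor N/r\rfloor .
\]
Here~$x$ is $(p/(1-p))^{r-1}$ divided by the number of automorphisms of the star.

By Gauss's multiplication formula, $(N-rj)!$ is proportional to
\[
 r^{-rj}\prod_{l=1}^r\Gamma(\alpha_l+m-j),\qquad\alpha_l:=(N+l)/r-m>0,
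\]
and exactly one~$\alpha_l$ equals~$1$. So the generating function of $m-J$ arises from $(y+xr^r)^m$ by dividing the coefficient of~$y^i$ by $\Gamma(\alpha_l+i)$, for each of the other~$l$. By Laguerre's theorem \citep[Section~8.6]{Titchmarsh}, dividing the coefficients by $\Gamma(\alpha+i)$, with $\alpha>0$, preserves the property of having only real zeros. Thus~$J$ is distributed as a sum of independent Bernoulli variables, and
\[
 |\E e^{\ii tJ}|\le\exp\{-(1-\cos t)\Var J\}.
\]

To bound the variance, put $B(j):=x(N-rj)_r$, with $(\cdot)_r$ the falling factorial. Then $(j+1)\P(J=j+1)=B(j)\P(J=j)$. It follows that $\E J=\E B(J)$ and $\Var J=\E J+\Cov(B(J),J)$. The function~$B$ has Lipschitz constant at most $\Lambda:=r^2xN^{r-1}\le C$, and hence
\[
 \Var J\ge\frac{\E J}{1+\Lambda}\ge\frac{B(0)}{(1+\Lambda)^2}.
\]
This is at least $cn\la^{r-1}$ if $N\ge c'n$. The number of isolated vertices has mean of order~$n$, and variance $O(n)$ by Lemma~\ref{erbeta} with $d=0$. Chebyshev's inequality thus gives $\P(N<c'n)\le C/n$ for a suitable $c'>0$.
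\end{proof}

If $d\ge2$, take $r=d+1$, for which $w_r=1$. Then $|\psi(t)|\le e^{-c\s^2}+C/n\le C\s^{-2}$ on $[t_0,\pi]$.

If $d\le1$, then $|w_2|=2$ and $|w_{d+3}|=3$. On $[t_0,5\pi/6]$, the choice $r=2$ again gives $|\psi(t)|\le C\s^{-2}$. On $[5\pi/6,\pi]$ we use both values of~$r$, and bound the smaller of the two exponentials by their geometric mean:
\[
 |\psi(t)|\le\exp\bigl\{-c\s^2(\pi-t)^2-cn\la^{d+2}\bigr\}+C/n .
\]
In both cases, \eqref{locf} gives the bound in Theorem~\ref{er}.

\medskip\noindent\textbf{The parity obstruction.}
Suppose that $d\le1$, $\s\to\infty$ and, along a subsequence, $n\la^{d+2}\to y<\infty$. Then $\la\to0$. By first moment estimates, with probability tending to one the graph is a forest whose components have at most $d+3$ vertices. On this event, up to a deterministic shift, $W$ has the parity of the number of components that are stars on $d+3$ vertices. This number converges in law to $\Po(y/(d+2)!)$ \citep{ER}, so $|\psi(\pi)|$ has a positive limit. But $\s\eloc\to0$ would imply $\etv\to0$, by Chebyshev's inequality, and hence $\psi(\pi)\to0$. This completes the proof of Theorem~\ref{er}.\qed

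\subsection{The germ--grain model}

Here constants depend on $r$ and~$d$, and~$n$ is large. Let $X=(X_1,\dots,X_n)$ be the points, and let~$\tilde X$ be an independent copy. Write~$x^j$ for~$x$ with~$x_j$ replaced by~$\tilde X_j$, and~$x^{[j]}$ for~$x$ with the first~$j$ coordinates so replaced. As in \citet{Chatterjee}, telescoping and then exchanging $X_j$ with~$\tilde X_j$ gives
\[
 \E[(W-\mu)F(X)]=\frac12\sum_j\E\bigl[\bigl(w(X^{[j]})-w(X^{[j-1]})\bigr)\bigl(F(X^j)-F(X)\bigr)\bigr].
\]
So $X':=X^I$ and $G:=\frac n2\bigl(w(X^{[I]})-w(X^{[I-1]})\bigr)$ form a Stein coupling, with kernel
\[
 K_x=\frac12\sum_j\E\bigl[\bigl(w(x^{[j]})-w(x^{[j-1]})\bigr)\chi_{w(x^j)-w(x)}\bigr].
\]
The change in~$w$ on inserting a point depends only on the points within distance~$2r$ of it. The change is at most $7(d+1)+1$ in modulus, because a disc of radius~$r$ is covered by seven discs of diameter~$r$, each containing at most $d+1$ points that have at most~$d$ neighbours. Hence $|D|\le C$ and $|G|\le Cn$.

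If $x$ and~$y$ differ only in coordinate~$i$, then, for $j\ne i$, the $j$th integrand in the kernel is the same for both unless $x_j$ or~$\tilde X_j$ lies within~$2r$ of $\{x_i,y_i\}$. Therefore, for $s\in\{1,2\}$,
\[
 \norm{K_x-K_y}_s\le C\bigl(1+\#\{j\ne i:\ x_j\text{ is within $2r$ of }\{x_i,y_i\}\}\bigr).
\]
For $(x,y)=(X,X^i)$, the right hand side has bounded second moment. Using the Efron--Stein inequality for~$\beta_2$, we conclude that $\s^2\le\beta\le Cn$.

For the smoothness, we find an embedded independent sum, as in \citet{PenrosePeres}. Tile the torus by congruent squares of side between $6r$ and~$7r$. Call a square \emph{good} if it contains exactly $d+3$ points, all lying in the concentric square of side~$3r$. The number~$N$ of good squares has mean at least~$2cn$. Moving one point changes~$N$ by at most~$2$, so $\Var N\le Cn$, and $\P(N<cn)\le C/n$.

Condition on which points lie in which good squares, and on the positions of all the other points. Then~$W$ is a constant plus a sum of~$N$ independent variables, with a common law that does not depend on~$n$. This law charges~$0$, as is seen by placing all $d+3$ points close together. It also charges~$1$: along a line, place two points near~$0$, $d$ points near~$0.6r$, and one point near~$1.2r$. It follows that $\s^2\ge cn$ and
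\[
 |\psi(t)|\le e^{-cn(1-\cos t)}+C/n .
\]
Theorem~\ref{gg} now follows from~\eqref{locf}.\qed

\begin{thebibliography}{99}\small

\bibitem[Barbour, Braunsteins and Ross(2021)]{BBR}
Barbour, A.~D., Braunsteins, P. and Ross, N. (2021). Local limit theorems for occupancy models. \emph{Random Structures Algorithms} \textbf{58}, 3--33.

\bibitem[Barbour, R\"ollin and Ross(2019)]{BRR}
Barbour, A.~D., R\"ollin, A. and Ross, N. (2019). Error bounds in local limit theorems using Stein's method. \emph{Bernoulli} \textbf{25}, 1076--1104.

\bibitem[Bolthausen(1984)]{Bolthausen}
Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66}, 379--386.

\bibitem[Chatterjee(2008)]{Chatterjee}
Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} \textbf{36}, 1584--1610.

\bibitem[Chen, Goldstein and Shao(2011)]{CGS}
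Chen, L.~H.~Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

\bibitem[Chen and R\"ollin(2010)]{ChenRollin}
Chen, L.~H.~Y. and R\"ollin, A. (2010). Stein couplings for normal approximation. arXiv:1003.6039.

\bibitem[Chen and Shao(2004)]{ChenShao}
Chen, L.~H.~Y. and Shao, Q.-M. (2004). Normal approximation under local dependence. \emph{Ann. Probab.} \textbf{32}, 1985--2028.

\bibitem[Diaconis and Shahshahani(1981)]{DS}
Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57}, 159--179.

\bibitem[Erd\H{o}s and R\'enyi(1960)]{ER}
Erd\H{o}s, P. and R\'enyi, A. (1960). On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} \textbf{5}, 17--61.

\bibitem[Janisch(2026)]{Janisch}
Janisch, M. (2026). A truncated-moment Berry--Esseen bound for dependency graphs. arXiv:2611.36519.

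\bibitem[McDonald(1979)]{McDonald}
McDonald, D.~R. (1979). On local limit theorem for integer valued random variables. \emph{Teor. Veroyatnost. i Primenen.} \textbf{24}, 607--614.

\bibitem[Penrose and Peres(2011)]{PenrosePeres}
Penrose, M.~D. and Peres, Y. (2011). Local central limit theorems in stochastic geometry. \emph{Electron. J. Probab.} \textbf{16}, 2509--2544.

\bibitem[Petrov(1975)]{Petrov}
Petrov, V.~V. (1975). \emph{Sums of Independent Random Variables}. Springer.

\bibitem[Pimentel(2020)]{Pimentel}
Pimentel, L.~P.~R. (2020). Integration by parts and the KPZ two-point function. arXiv:2007.07726.

\bibitem[R\"ollin(2008)]{Rollin08}
R\"ollin, A. (2008). Symmetric and centered binomial approximation of sums of locally dependent random variables. \emph{Electron. J. Probab.} \textbf{13}, 756--776.

\bibitem[R\"ollin and Ross(2015)]{RR}
R\"ollin, A. and Ross, N. (2015). Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli} \textbf{21}, 851--880.

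\bibitem[Roos(2019)]{RoosPerm}
Roos, B. (2019). New inequalities for permanents and hafnians and some generalizations. arXiv:1906.06176.

\bibitem[Roos(2020)]{RoosCLT}
Roos, B. (2020). On the accuracy in a combinatorial central limit theorem: the characteristic function method. arXiv:2004.11739.

\bibitem[Titchmarsh(1939)]{Titchmarsh}
Titchmarsh, E.~C. (1939). \emph{The Theory of Functions}, 2nd ed. Oxford University Press.

\bibitem[Tudor(2023)]{Tudor}
Tudor, C.~A. (2023). Multidimensional Stein method and quantitative asymptotic independence. arXiv:2302.09946.

\end{thebibliography}

\end{document}
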